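\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\B}{\mathcal{B}}
\newcommand{\PB}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fa}{\mathfrak{a}}

\title{The minimal number of generators of\\ infinitely braided Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the minimal number of generators of the group $BV_{n,r}(H)$ of Aroca and Cumplido for all $n\geq2$, $r\geq1$ and all finitely generated $H\leq\B_n$. It equals that of the abelianization, which we determine, or two if the abelianization is cyclic. We also characterize the elements that belong to a generating pair. In the Brin--Dehornoy group $BV_2$, for instance, any finitely many elements outside the pure braid kernel have a common generating mate. As an application, Thompson's group $V$ has infinite uniform spread.

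\medskip
{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification. 20F65, 20F05, 20F36.}

\noindent\emph{Key words. Braided Thompson groups, generating sets, abelianization, spread.}}
\end{abstract}

\section{Introduction}

The purpose of this article is to find exactly how many elements are needed to generate the infinitely braided Thompson groups $BV_{n,r}(H)$. These groups were introduced by \citet{AC} for $n\geq 2$, $r\geq1$ and any subgroup $H$ of the braid group $\B_n$. The first member of the family, $BV_2=BV_{2,1}(1)$, is the braided Thompson group of \citet{Brin1,Brin2} and \citet{Dehornoy}. We write $d(G)$ for the minimal number of generators of a group $G$, and $G'$ for its commutator subgroup.

\medskip

The main theorem of \citet{AC} says that $BV_{n,r}(H)$ is finitely generated when $H$ is. For $r=1$ they obtain $2n+d(H)$ generators in general, and $2n$ when $H$ is trivial, parabolic or all of $\B_n$. Later, \citet{SW} proved that $BV_{n,r}(H)$ is of type $F_k$ if and only if $H$ is, and \citet{SZ} extended the ``if'' direction to braided R\"over--Nekrashevych groups. These results settle the finiteness properties, but they do not give the number of generators. Even for $BV_2$, the smallest generating sets that we have found in the literature have four elements.

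More is known without braiding. The Higman--Thompson groups $V_n$ are $2$-generated \citep{Mason}, and each of their nontrivial elements lies in a generating pair \citep{DH}. Both facts hold for every finitely generated simple vigorous group of homeomorphisms of the Cantor set \citep{BEH,BDHH}. The proofs use torsion elements and a faithful action on the Cantor set, whereas $BV_2$ is torsion-free and its action has a large kernel. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $r\geq1$, let $H\leq\B_n$ be finitely generated, and put $G=BV_{n,r}(H)$. Then $G^{\ab}$ is finite and
\[
d(G)=\max\{2,\,d(G^{\ab})\}
=\max\Big(\{2\}\cup\big\{\dim_{\mathbb F_p}(H^{\ab}\otimes\mathbb F_p)+\varepsilon_p(H)\ :\ p \text{ prime},\ p\mid n-1\big\}\Big),
\]
where $\varepsilon_p(H)=1$ if $p$ divides the exponent sum of every braid in $H$, and $\varepsilon_p(H)=0$ otherwise.
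\end{theorem}

In particular, $BV_{n,r}(1)$, $BV_{n,r}(\B_n)$ and all the groups $BV_{2,r}(H)$ are $2$-generated. The generators are given explicitly in Proposition~\ref{prop:pair}.

One of the generators can moreover be prescribed. Let $K$ be the kernel of the action of $G$ on the Cantor set. It consists of the tree pairs with equal trees, pure braid and pure labels. If $g\in K$, then $\langle g,h\rangle$ acts through a cyclic group, so it does not contain $G'$. Apart from the abelianization, this is the only obstruction, even for several elements at once.

\begin{theorem}\label{thm:mates}
Let $G$ be as in Theorem~\ref{thm:main}, let $m\geq1$ and let $C$ be a coset of $G'$.
\begin{enumerate}[(i)]
\item For all $g_1,\dots,g_m\in G\setminus K$ there is $h\in C$ such that $G'\leq\langle g_i,h\rangle$ for every $i$.
\item If $H$ contains the full twist of $\B_n$, then $h$ can be taken in a $G'$-conjugacy class that depends only on $m$ and $C$.
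\end{enumerate}
\end{theorem}

Hence $g$ belongs to a generating pair of $G$ if and only if $g\notin K$ and $G/\langle g\rangle G'$ is cyclic. We prove the formula $d(G)=\max\{2,d(G^{\ab})\}$ and Theorem~\ref{thm:mates} for a wider class of groups, which includes the braided R\"over--Nekrashevych groups of finitely generated braided self-similar groups.

This has a consequence for unbraided groups. The \emph{uniform spread} $u(S)$ of a group $S$ is the supremum of the integers $m$ for which some conjugacy class contains, for any nontrivial $g_1,\dots,g_m\in S$, an element $h$ with $\langle g_i,h\rangle=S$ for all $i$. \citet{BDHH} prove that $u(S)\geq1$ for finitely generated simple vigorous groups, and find a common mate for one particular pair of involutions of Thompson's group $V$. They ask whether $u(S)=\infty$, in particular for $V$, and mention work in progress on this question. We answer it for the following groups.

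\begin{corollary}\label{cor:V}
Thompson's group $V$ has infinite uniform spread. So does the commutator subgroup of the R\"over--Nekrashevych group $V_{n,r}(\Gamma)$, for every finitely generated self-similar group $\Gamma$.
\end{corollary}

Our substitute for torsion is a cyclic rotation of $N$ strands. Its $N$-th power is a full twist, and conjugates of full twists are easy to control. Section~\ref{sec:groups} describes the groups and these twists. Section~\ref{sec:local} studies the commutator subgroup and the abelianization. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rank}, and Theorem~\ref{thm:mates} and Corollary~\ref{cor:V} in Section~\ref{sec:mates}.

\section{The infinitely braided groups}\label{sec:groups}

We fix $n\geq2$. Diagrams are read from top to bottom, products from left to right, and groups act on the right. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\subsection{Description of $BV_{n,r}(H)$}

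Let $\PB_l\leq\B_l$ be the pure braid group, $\Delta_l^2$ the full twist, which is central in $\B_l$, and $e\colon\B_l\to\Z$ the exponent sum. For a group $H$, let $W_l(H)=H^l\rtimes\B_l$ be the group of braids with strands labelled in $H$. We write its elements as $(\beta;\lambda_1,\dots,\lambda_l)$, where $\lambda_i$ labels the strand that starts in position $i$.

\begin{definition}
A \emph{recursion} on $H$ is a homomorphism $\phi\colon H\to W_n(H)$. The \emph{standard recursion} on a subgroup $H\leq\B_n$ is $\phi(\lambda)=(\lambda;\lambda,\dots,\lambda)$.
\end{definition}

From now on $H$ is any group with a recursion. Let $\T_p$ be the ordered union of $p$ infinite rooted $n$-ary trees. Its vertices are written $jv$, where $j\in\{1,\dots,p\}$ is a root and $v$ is a word in $\{0,\dots,n-1\}$. A \emph{forest} with $p$ roots is a subforest of $\T_p$ obtained from the roots by attaching finitely many carets. Its \emph{interior} vertices are those that are not leaves.

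A \emph{diagram} is a triple $(F,w,F')$, where $F$ and $F'$ are forests with the same number $l$ of leaves and $w\in W_l(H)$. To \emph{expand} a strand labelled $\lambda$, attach a caret at both of its ends, replace it by $n$ parallel strands, and insert $\phi(\lambda)$ on these. Let $\G(p,q)$ be the set of diagrams in which $F$ has $p$ roots and $F'$ has $q$ roots, up to expansion. It is nonempty if and only if $p\equiv q \pmod{n-1}$.

Expansions of different strands commute, so equivalent diagrams have a common expansion. Since $\phi$ is a homomorphism, expanding a product of labelled braids amounts to expanding its factors. Therefore the rule $(F,w,F')(F',w',F'')=(F,ww',F'')$ makes $\G$ a groupoid, as in \citep{AC,SW,SZ}. We put
\[
G_p=\G(p,p).
\]
For the standard recursion, $G_r=BV_{n,r}(H)$. For a braided self-similar group $H$, the group $G_1$ is the braided R\"over--Nekrashevych group of \citet{SZ}. Conjugation by $f\in\G(p,q)$ is an isomorphism from $G_p$ to $G_q$.

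\medskip

We regard a forest with $p$ roots and $l$ leaves as an element of $\G(p,l)$, and a labelled braid on $l$ strands as an element of $G_l$. Thus $(F,w,F')=FwF'^{-1}$. The single caret $Y\in\G(1,n)$ satisfies $\lambda Y=Y\phi(\lambda)$ for $\lambda\in H$. Placing diagrams side by side gives an operation $\otimes$ with $(f\otimes f')(g\otimes g')=fg\otimes f'g'$. We write $1_p$ for the identity of $G_p$ and $1_0$ for the empty diagram.

Let $\beta_{p,p'}$ be the positive braid in which the first $p$ strands pass in parallel over the last $p'$. For $f\in\G(p,q)$ and $f'\in\G(p',q')$ we have
\begin{equation}\label{eq:nat}
(f\otimes f')\,\beta_{q,q'}=\beta_{p,p'}\,(f'\otimes f).
\end{equation}
Indeed, this is an isotopy for labelled braids and an expansion for a single caret. The same holds for the mirror images of the braids $\beta_{p,p'}$. By \eqref{eq:nat}, there is a homomorphism
\begin{equation}\label{eq:wreath}
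W_N(G_1)\to G_N,\qquad(\beta;y_1,\dots,y_N)\mapsto(y_1\otimes\dots\otimes y_N)\beta .
\end{equation}
The \emph{rotation} $\delta=\beta_{N-1,1}=\sigma_{N-1}\cdots\sigma_1$ satisfies $\delta^N=\Delta_N^2$, and $(y\otimes y')^\delta=y'\otimes y$ for $y\in G_{N-1}$ and $y'\in G_1$.

For the standard recursion, the next lemma is the theorem of \citet{AC}. We include a proof that covers every recursion.

\begin{lemma}\label{lem:fg}
If $H$ is finitely generated, so is every $G_p$.
\end{lemma}

\begin{proof}
The elements $FF'^{-1}$ of $G_p$ form a copy of the group $F_{n,p}$, which is finitely generated \citep{Brown}. Let $S$ be a finite generating set of $W_2(H)$. Then $G_p$ is generated by $F_{n,p}$ and the elements $F(1_a\otimes s\otimes1_b)F^{-1}$ with $s\in S$.

Write $a\sim\tilde a$ if both are zero, or both are positive and congruent modulo $n-1$. If $a\sim\tilde a$ and $b\sim\tilde b$, choose $f\in\G(a,\tilde a)$ and $f'\in\G(b,\tilde b)$ with trivial braids and labels. Then $F(f\otimes1_2\otimes f')\tilde F^{-1}\in F_{n,p}$ conjugates $F(1_a\otimes s\otimes1_b)F^{-1}$ to $\tilde F(1_{\tilde a}\otimes s\otimes1_{\tilde b})\tilde F^{-1}$. As $\sim$ has finitely many classes, finitely many of these elements suffice.
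\end{proof}

\subsection{The action on the Cantor set}

Given a vertex $u$ of $\T_p$, choose a forest $F$ in which $u$ is a leaf, with $a$ leaves on its left and $b$ on its right. The homomorphism
\[
\iota_u\colon G_1\to G_p,\qquad \iota_u(x)=F(1_a\otimes x\otimes1_b)F^{-1}
\]
does not depend on $F$. We denote its image by $G_p[u]$. Identifying the vertices of $\T_1$ with words, we have $\iota_{uv}=\iota_u\circ\iota_v$. If $u$ and $u'$ are incomparable, then $G_p[u]$ and $G_p[u']$ commute.

We say that $g\in\G(p,q)$ is \emph{rigid at $u$} if $u$ is a leaf of $F$ for some diagram $(F,w,F')$ of $g$. Let $ug$ be the other end of the strand starting at $u$, and let $\lambda$ be its label. By \eqref{eq:wreath},
\begin{equation}\label{eq:rigid}
\iota_u(x)^g=\iota_{ug}(x^\lambda)\qquad(x\in G_1).
\end{equation}
Every element is rigid at all sufficiently deep vertices. An element $\lambda\in H$ is rigid everywhere in $\T_1$ and acts on it as a tree automorphism. In the situation above, $g$ is rigid at every $uv$, and $(uv)g=(ug)(v\lambda)$.

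Thus $G_p$ acts on the Cantor set of ends of $\T_p$. We denote the kernel by $K_p$. It contains the pure braids, and $G_p/K_p$ contains the nonabelian group $V_{n,p}$. The \emph{cone} of $u$ is the set of ends below $u$. The element $\iota_u(x)$ acts as $x$ on this cone and trivially elsewhere. Note that an element outside $K_p$ moves infinitely many points, and is rigid at some vertex that is incomparable with its image.

\subsection{Full twists}

For a forest $F$ with $l$ leaves, put $z_F=F\Delta_l^2F^{-1}$. Since $\Delta_l^2$ is central in $W_l(H)$,
\begin{equation}\label{eq:twist}
z_F^{\,g}=z_{F'}\qquad\text{whenever } g=FwF'^{-1}.
\end{equation}
We use the standard \emph{cabling identity}: replacing one strand of $\Delta_l^2$ by $n$ parallel strands and inserting $\Delta_n^2$ on them gives $\Delta_{l+n-1}^2$.

\begin{lemma}\label{lem:twist}
Let $F$ and $F'$ be forests with $p$ roots, and let $u_1,\dots,u_N$ be the leaves of $F$. Then $F^{-1}z_{F'}F=(\zeta_1\otimes\dots\otimes\zeta_N)\pi$, where $\pi\in\PB_N$, each $\zeta_l$ lies in $K_1$, and $\zeta_l=1$ unless $u_l$ is an interior vertex of $F'$.
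\end{lemma}

\begin{proof}
By the cabling identity, attaching a caret to a leaf $u$ of a forest $E$ multiplies $z_E$ by $\iota_u(z_Y)$. So $z_{F'}$ is a product of $\Delta_p^2$ and the elements $\iota_u(z_Y)$, for $u$ interior to $F'$. The factor $\Delta_p^2$, and the factors for which $u$ is also interior to $F$, expand to elements of $F\PB_NF^{-1}$. For any other factor we have $u=u_lv$ with $u_l$ interior to $F'$, and this factor lies in $\iota_{u_l}(K_1)$. The result follows from \eqref{eq:wreath}.
\end{proof}

\section{Local subgroups and abelianization}\label{sec:local}

\subsection{Local subgroups}

\begin{definition}
A homomorphism $\epsilon\colon G_q\to G_p$ is \emph{local} if $\epsilon(x)=f(x\otimes1_a)f^{-1}$ for some $a\geq1$ and $f\in\G(p,q+a)$. Its image is a \emph{local subgroup} of $G_p$.
\end{definition}

Local homomorphisms exist for all $p$ and $q$, and they are closed under composition. By \eqref{eq:nat}, the map $x\mapsto f(1_b\otimes x\otimes1_a)f^{-1}$ is local whenever $a+b\geq1$.

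\begin{lemma}\label{lem:conj}
Any two local homomorphisms $G_q\to G_p$ differ by an inner automorphism of $G_p$. Every local subgroup of $G_p$ is conjugate into $G_p[u]$, for every vertex $u$.
\end{lemma}

\begin{proof}
Let the homomorphisms be given by $(a,f)$ and $(a',f')$. Then $a\equiv a'\pmod{n-1}$, so there is $f''\in\G(a,a')$, and $f(1_q\otimes f'')f'^{-1}$ conjugates one to the other. For the second claim, compare with the local homomorphism $\iota_u\circ\epsilon$, where $\epsilon\colon G_q\to G_1$ is local.
\end{proof}

\begin{lemma}\label{lem:frag}
For $N\geq3$, let $A=G_{N-1}\otimes1_1$ and $B=1_1\otimes G_{N-1}$.
\begin{enumerate}[(i)]
\item $G_N=\langle A,B\rangle$.
\item $G_p=G_p[u]\,G_p'$ for every $p\geq1$ and every vertex $u$.
\item $G_N'=\langle A',B'\rangle$. Consequently, $G_N'$ is generated by the subgroups $1_a\otimes G_2'\otimes1_{N-a-2}$, $0\leq a\leq N-2$.
\end{enumerate}
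\end{lemma}

\begin{proof}
(i) Let $g=FwF'^{-1}\in G_N$. Put $E=1_1\otimes T\otimes1_{N-2}$, where $T$ is a tree with as many carets as $F$. Multiplying $F$ on the left by an element of $A$, we can move all the carets of its first tree to the second one. Multiplying next by an element of $B$, we can reach $E$. Hence $FE^{-1}$, and likewise $F'E^{-1}$, lies in $\langle A,B\rangle$. Now $w$ has at least three strands, so it is a product of labelled braids of the forms $w'\otimes1_1$ and $1_1\otimes w'$. The first and last trees of $E$ are trivial, so $EwE^{-1}\in\langle A,B\rangle$.

(ii) The group $G_p$ is conjugate in $\G$ to some $G_N$ with $N\geq3$, so it is generated by two local subgroups. By Lemma~\ref{lem:conj}, it is the normal closure of $G_p[u]$.

(iii) Let $C_1=G_N[1]$ and $C_N=G_N[N]$ correspond to the first and last roots. By (ii), $A=C_1A'$ and $B=C_NB'$. The group $C_1$ normalizes $A'$ and centralizes $B$, and symmetrically for $C_N$. So $\langle A',B'\rangle$ is normal by (i). The quotient is generated by the images of $C_1$ and $C_N$, which are abelian and commute with each other. This gives the first claim, and the second follows by induction.
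\end{proof}

\subsection{The commutator subgroup}

Part (ii) below is due to \citet{Zaremsky} for $BV_2$. Its proof is the classical double commutator argument.

\begin{proposition}\label{prop:normal}
\begin{enumerate}[(i)]
\item $G_p'$ is perfect and not contained in $K_p$. It is finitely generated if $H$ is.
\item A subgroup of $G_p$ that is normalized by $G_p'$ and not contained in $K_p$ contains $G_p'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $G'_p\not\leq K_p$ because $G_p/K_p$ is nonabelian. By Lemma~\ref{lem:frag}, $G_p'$ is generated by two subgroups of the form $\epsilon(G_q')$ with $\epsilon$ local. By Lemma~\ref{lem:conj}, we can write $\epsilon(x)=\epsilon_1(x\otimes1_{2q})$ with $\epsilon_1\colon G_{3q}\to G_p$ local. Let $S$ generate $G_q$, and let $R$ be generated by the elements
\[
s\otimes s^{-1}\otimes1_q,\qquad s\otimes1_q\otimes s^{-1}\qquad(s\in S).
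\]
They are commutators by \eqref{eq:nat}. The group $R'$ contains $[s,s']\otimes1_{2q}$ for all $s,s'\in S$, together with their $R$-conjugates, so it contains $G_q'\otimes1_{2q}$. Thus
\[
\epsilon(G_q')\leq\epsilon_1(R)'\leq\epsilon_1(R)\leq G_p'.
\]
Hence $G_p'$ is perfect. If $H$ is finitely generated, we can take $S$ finite by Lemma~\ref{lem:fg}, so $G_p'$ is finitely generated.

(ii) Let $L$ be such a subgroup. Take $y\in L$ rigid at $u$, with $u$ and $uy$ incomparable. For $a,b\in G_p[u]'$, the element $a^y$ commutes with $G_p[u]$, so $[a^{-1},b]=[[a,y],b]\in L$. By (i), $G_p[u]'\leq L$. Since $G_p=G_p[u]G_p'$, the group $L$ contains every conjugate of $G_p[u]'$. By Lemmas~\ref{lem:conj} and~\ref{lem:frag}(iii), these generate $G_p'$.
\end{proof}

\subsection{The abelianization}

The abelianization of an unbraided R\"over--Nekrashevych group was computed by \citet{Nek}. In the braided case, a crossing has order up to
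\[
\nu=\gcd\big(2(n-1),(n-1)^2\big)=\gcd\big(2(n-1),n^2-1\big),
\]
which is $n-1$ for even $n$ and $2(n-1)$ for odd $n$. For $w=(\beta;\lambda_1,\dots,\lambda_l)$, put $|w|=e(\beta)\tau+\sum_i[\lambda_i]\in H^{\ab}\oplus\Z\tau$. Let $\A$ be the quotient of $H^{\ab}\oplus\Z\tau$ by the relations
\[
\nu\tau=0,\qquad[\lambda]=|\phi(\lambda)|\quad(\lambda\in H).
\]

\begin{proposition}\label{prop:ab}
There is a groupoid homomorphism $\chi\colon\G\to\A$ such that $\chi(w)=|w|$ for labelled braids $w$, and $\chi\circ\epsilon=\chi$ for local homomorphisms $\epsilon$. For every $p$ it induces an isomorphism $G_p^{\ab}\cong\A$.
\end{proposition}

\begin{proof}
For a vertex $u=ji_1\cdots i_k$, put $\omega(u)=j+i_1+\dots+i_k$. If $u$ is the $a$-th leaf of a forest, the leaves on its left are those of $\omega(u)-1$ trees, so $a\equiv\omega(u)\pmod{n-1}$. Let $\omega(F)$ be the sum of $\omega$ over the interior vertices of $F$, and define
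\[
\chi(F,w,F')=|w|+(n-1)\big(\omega(F)-\omega(F')\big)\tau .
\]
Expand a strand going from position $a$ to position $b$. If $c$ is the sum of the signs of the crossings on this strand, then $|w|$ changes by $(n-1)c\tau$ in $\A$. Since $(n-1)^2\tau=0$, the second summand changes by $(n-1)(a-b)\tau$. As $c\equiv a-b\pmod2$ and $2(n-1)\tau=0$, the map $\chi$ is well defined. It is additive on products, and $\chi(x\otimes1_a)=\chi(x)$. Hence $\chi\circ\epsilon=\chi$ for local $\epsilon$.

\medskip

Now fix $p$. For $x\in G_q$, let $\psi(x)\in G_p^{\ab}$ be the class of $\epsilon(x)$, where $\epsilon\colon G_q\to G_p$ is local. By Lemma~\ref{lem:conj}, this does not depend on $\epsilon$. It is unchanged if we conjugate $x$ in $\G$ or add trivial strands on either side. Put $t=\psi(\sigma_1)$. The homomorphism $H^{\ab}\oplus\Z\tau\to G_p^{\ab}$ given by $[\lambda]\mapsto\psi(\lambda)$ and $\tau\mapsto t$ then sends $|w|$ to $\psi(w)$. We check that it factors through $\A$.

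From $\lambda=Y\phi(\lambda)Y^{-1}$ we get $\psi(\lambda)=\psi(\phi(\lambda))$. From $\sigma_1=(Y\otimes Y)\beta_{n,n}(Y\otimes Y)^{-1}$ we get $(n^2-1)t=0$. Let $\alpha=(Y\otimes1_1)(1_1\otimes Y)^{-1}\in G_2$. By \eqref{eq:nat},
\[
\sigma_1=(Y\otimes1_1)\,\beta_{n,1}\,(Y\otimes1_1)^{-1}\,\alpha ,
\]
so $\psi(\alpha)=(1-n)t$. The mirror image of this identity gives $\psi(\alpha)=(n-1)t$. Thus $2(n-1)t=0$, and so $\nu t=0$.

We obtain $\bar\psi\colon\A\to G_p^{\ab}$ with $\chi\circ\bar\psi=\mathrm{id}$, and it remains to see that $\bar\psi$ is onto. By Lemma~\ref{lem:frag}(ii), every class is $\psi(x)$ for some $x=FwF'^{-1}\in G_1$, and $\psi(x)=\psi(w)+\psi(FF'^{-1})$. If $F$ has a caret, write $F=EY_a$ and $F'=E'Y_b$, where $Y_a$ is a forest with a single caret, attached to the $a$-th root. Then
\[
\psi(FF'^{-1})=\psi(Y_aY_b^{-1})+\psi(EE'^{-1}),\qquad \psi(Y_aY_{a+1}^{-1})=\psi(\alpha).
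\]
By induction on the number of carets, $\psi(FF'^{-1})$ is a multiple of $t$.
\end{proof}

\section{Minimal generation}\label{sec:rank}

In this section we prove the following statement and deduce Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:rank}
Let $H$ be a finitely generated group with a recursion, and let $G_r'\leq L\leq G_r$. Then $d(L)=\max\{2,d(L/G_r')\}$.
\end{theorem}

\subsection{Proof of Theorems \ref{thm:rank} and \ref{thm:main}}

We pack a whole generating set into one element, at positions with distinct differences. This device goes back to \citet{NN}, and \citet{BEH} use it with a rotation of finite order. For $s\in G_2$ and $0\leq a\leq N-2$, write $s^{(a)}=1_a\otimes s\otimes1_{N-a-2}\in G_N$.

\begin{proposition}\label{prop:pair}
Let $s_1,\dots,s_k$ generate $G_2$, let $N\geq2^{k+1}$ and let $x\in G_1$. Put
\[
y=s_1^{(2)}s_2^{(4)}\cdots s_k^{(2^k)},\qquad t=(x\otimes1_{N-1})\,\delta .
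\]
Then $G_N'\leq\langle y,t\rangle$.
\end{proposition}

\begin{proof}
For $1\leq a\leq N-3$, conjugation by $t$ sends $s^{(a)}$ to $s^{(a+1)}$. So $\langle y,t\rangle$ contains
\[
y_i=y^{t^{2^k-2^i}}=s_i^{(2^k)}\,r_i,\qquad\text{where}\quad r_i=\prod_{j\neq i}s_j^{(2^k+2^j-2^i)} .
\]
The numbers $2^j-2^i$ with $i\neq j$ are even, nonzero and pairwise distinct. Hence the $r_i$ commute with each other and with $G_2^{(2^k)}$. It follows that $\langle y_1,\dots,y_k\rangle'=(G_2')^{(2^k)}$. Conjugation by $t$ sends $(G_2')^{(a)}$ onto $(G_2')^{(a+1)}$ for all $0\leq a\leq N-3$. So $\langle y,t\rangle$ contains every $(G_2')^{(a)}$, and Lemma~\ref{lem:frag}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The group $L$ maps onto $L/G_r'$, and it is not cyclic by Proposition~\ref{prop:normal}(i). This gives the lower bound.

Let $D=\max\{2,d(L/G_r')\}$, and let $\fa_1,\dots,\fa_D$ generate $\chi(L)\cong L/G_r'$. Take a finite generating set of $G_2$, and add one element to it so that $\sum_i\chi(s_i)=\fa_1$. Choose $N\geq2^{k+1}$ with $N\equiv r\pmod{n-1}$, and $x\in G_1$ with $\chi(x)=\fa_2-(N-1)\tau$. The elements of Proposition~\ref{prop:pair} then satisfy $\chi(y)=\fa_1$ and $\chi(t)=\fa_2$. Conjugate them into $G_r$. Together with any lifts of $\fa_3,\dots,\fa_D$, they generate $L$.
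\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first equality is Theorem~\ref{thm:rank}. For the standard recursion, the relations of $\A$ are
\begin{equation}\label{eq:standard}
\nu\tau=0,\qquad(n-1)[\lambda]+e(\lambda)\tau=0\quad(\lambda\in H).
\end{equation}
Thus $\A$ is finitely generated and killed by $(n-1)^3$. So it is finite, and $d(\A)$ is the largest dimension of $\A/p\A$ over the primes $p\mid n-1$, or zero if $n=2$. For such a prime,
\[
\A/p\A\cong(H^{\ab}\otimes\mathbb F_p)\oplus\Z/(p\Z+e(H)).\qedhere
\]
\end{proof}

\subsection{Some specific subgroups $H$}

The following values come from Theorem~\ref{thm:main} and \eqref{eq:standard}. Here $G=BV_{n,r}(H)$ and $r$ is arbitrary.

\begin{itemize}
\item If $n=2$, then $G$ is perfect and $d(G)=2$. For example, Brin's four generators of $BV_2\cong G_2$ give an explicit generating pair of $BV_2\cong G_{32}$, by Proposition~\ref{prop:pair} with $x=1$.
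\item If $H$ is trivial, then $G^{\ab}\cong\Z/\nu$. If $H=\B_n$, then $G^{\ab}\cong\Z/(n-1)\nu$. In both cases $d(G)=2$.
\item If $H$ is a parabolic subgroup with $c$ irreducible components, then $d(G)=\max\{2,c\}$.
\item If $H=\PB_n$ with $n\geq3$, then $d(G)=\binom n2$ for even $n$ and $d(G)=\binom n2+1$ for odd $n$.
\item If $H$ is nontrivial, then $d(G)\leq d(H)+1$. For $n\geq3$, equality holds for the free subgroups of $\B_n'$, which have arbitrary rank.
\end{itemize}

\section{Prescribing a generator}\label{sec:mates}

Throughout this section $H$ is a finitely generated group with a recursion. We call a central element $\kappa\in H$ a \emph{twist} if $\phi(\kappa)=(\Delta_n^2;\kappa,\dots,\kappa)$. For the standard recursion, $\Delta_n^2$ is a twist whenever it belongs to $H$. So Theorem~\ref{thm:mates} is a special case of the following.

\begin{theorem}\label{thm:general}
Let $m\geq1$ and $\fa\in\A$.
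\begin{enumerate}[(i)]
\item For all $g_1,\dots,g_m\in G_r\setminus K_r$ there is $h\in G_r$ with $\chi(h)=\fa$ and $G_r'\leq\langle g_i,h\rangle$ for every $i$.
\item If $H$ has a twist, then $h$ can be taken in a $G_r'$-conjugacy class that depends only on $m$ and $\fa$.
\end{enumerate}
\end{theorem}

The element $h$ will be a rotation of $N$ strands, modified so that $h^N$ is a full twist times $N$ elements with very small supports. Then $h^N$ and its conjugate by $g_i$ both lie in the image of $\PB_N\times G_1^N$, where we can work one coordinate at a time.

\subsection{A generation criterion}

\begin{lemma}\label{lem:seed}
Every element of $\A$ is $\chi(x)$ for some $x\in G_1\setminus K_1$ for which there are $t_1,\dots,t_q\in G_1$ such that:
\begin{enumerate}[(i)]
\item $G_1'\leq\langle x^{t_1},\dots,x^{t_q}\rangle$;
\item for each $j$, the elements $x$ and $t_j$ lie in a common local subgroup of $G_1$;
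\item $[x,x^{t_j}]\notin K_1$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a tree with $l\geq3$ leaves, and let $u$ be its second leaf. The local subgroups $A=T(G_{l-1}\otimes1_1)T^{-1}$ and $B=T(1_1\otimes G_{l-1})T^{-1}$ both contain $G_1[u]$. Choose $x\in G_1[u]$ with the given value of $\chi$. Multiplying by an element of $G_1[u]'$, we may assume $x\notin K_1$.

By Proposition~\ref{prop:normal} for $G_{l-1}$, the group $A'$ is finitely generated and lies in the normal closure of $x$ in $A$. So it lies in a subgroup generated by finitely many $A$-conjugates of $x$. The same holds for $B$, and $\langle A',B'\rangle=G_1'$. This proves (i) and (ii).

Finally, $x$ sends the cone of some vertex $v$ to a disjoint cone. Hence $x$ does not commute modulo $K_1$ with the elements of $G_1[v]'\setminus K_1$, and (iii) follows from (i).
\end{proof}

Fix $x,t_1,\dots,t_q$ as in the lemma, and a central element $\kappa$ of $G_1$, which will be trivial in the proof of Theorem~\ref{thm:general}(i). For $c=c_1\otimes\dots\otimes c_N$ with $c_l\in G_1$, put
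\[
h_c=\big((x\kappa\otimes1_{N-1})\,\delta\big)^c,\qquad X_c=x^{c_1}\otimes\dots\otimes x^{c_N}.
\]
By \eqref{eq:wreath},
\begin{equation}\label{eq:power}
h_c^N=X_c\,(\kappa\otimes\dots\otimes\kappa)\,\Delta_N^2 .
\end{equation}
We identify the roots of $\T_N$ with $\Z/N$. A subset $J\subseteq\Z/N$ is \emph{aperiodic} if $J+a\neq J$ for all $a\neq0$. The next lemma is an argument on subdirect products, in the spirit of Goursat's lemma.

\begin{lemma}\label{lem:criterion}
Let $N\geq2$. Suppose that $L\leq G_N$ contains $h_c$, one of the elements $X_c$ and $X_c\Delta_N^2$, and an element $(y_1\otimes\dots\otimes y_N)\pi$ with $\pi\in\PB_N$ and $y_l\in G_1$. Suppose also that:
\begin{enumerate}[(a)]
\item for some aperiodic set $J$, we have $y_l\notin K_1$ for $l\in J$ and $y_l=1$ for $l\notin J$;
\item for each $j$ there is $l$ with $y_l=x^{t_jc_l}$.
\end{enumerate}
Then $G_N[l]'\leq L$ for every root $l$.
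\end{lemma}

\begin{proof}
Conjugating by $c^{-1}$, we may assume that $c=1$. Let $Q$ be the preimage of $L$ in the subgroup $\PB_N\times G_1^N$ of $W_N(G_1)$. It contains $\eta=(\pi;y_1,\dots,y_N)$ and an element $\xi=(\pi_0;x,\dots,x)$ with $\pi_0$ central in $\PB_N$. It is normalized by $(\delta;x\kappa,1,\dots,1)$, which acts as the shift
\[
(\beta;b_1,\dots,b_N)\longmapsto(\beta^\delta;b_N,b_1^x,b_2,\dots,b_{N-1}).
\]
Let $p_0$ be the projection to $\PB_N$, and let $p_1,\dots,p_N$ be the other projections. The groups $p_1(Q),\dots,p_N(Q)$ contain $x$, so the shift shows that they are all equal. By (b) they contain every $x^{t_j}$, and hence $G_1'$.

For $l\in\{0,2,3,\dots,N\}$, let $R_l=Q\cap\ker p_l$. We claim that $p_1(R_l)\not\leq K_1$. If $l\geq2$, aperiodicity gives $k\in J$ with $k+l-1\notin J$, and we shift $\eta$ so that its $k$-th coordinate comes first. If $l=0$, we use $[\xi,\eta]\in R_0$. By (b) and Lemma~\ref{lem:seed}(iii), it has a coordinate outside $K_1$, which we shift to the first position.

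Since $p_1(R_l)$ is normal in $p_1(Q)$, Proposition~\ref{prop:normal}(ii) gives $G_1'\leq p_1(R_l)$. The iterated commutator subgroup $[\dots[[R_0,R_2],R_3],\dots,R_N]$ lies in every $R_l$, and its first projection contains $G_1'$ because $G_1'$ is perfect. Thus $Q$ contains the commutator subgroup of the first factor $G_1$. Shifting gives the other factors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}(i)}

Take $\kappa=1$, and apply Lemma~\ref{lem:seed} with $\chi(x)=\fa-(r-1)\tau$. Fix $s\geq1$ such that $M=n^s>m$.

\medskip\noindent\emph{Step 1: the forest.}
Let $F_0$ be a forest that occurs as the first forest in a diagram of every $g_i$. Each $g_i$ moves infinitely many points. So we can choose points $\xi_{ij}$ of the Cantor set, for $1\leq i\leq m$ and $0\leq j\leq q$, such that the $2m(q+1)$ points $\xi_{ij}$ and $\xi_{ij}g_i$ are distinct. Let $u_{ij}$ be a vertex whose cone contains $\xi_{ij}$, and put $u'_{ij}=u_{ij}g_i$. If the $u_{ij}$ are deep enough, then all the $u_{ij}$ and $u'_{ij}$ lie below leaves of $F_0$, they are pairwise incomparable, and their cones do not cover the Cantor set.

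Choose a forest $F\supseteq F_0$ whose leaves include the following $N_0=m(2q+1+M)$ \emph{special} vertices:
\[
u_{ij}\ \ (j\geq0),\qquad u'_{ij}\ \ (j\geq1),\qquad u'_{i0}v\ \ (|v|=s).
\]
Some leaf of $F$ is not special. Attaching a caret to it if necessary, we may assume that the number $N$ of leaves satisfies $N\equiv r\pmod{2(n-1)}$. Then $\chi(h_c)=\chi(x)+(N-1)\tau=\fa$ for every $c$.

Let $\hat g_i=F^{-1}g_iF\in G_N$, and identify the leaves of $F$ with the roots of $\T_N$. It suffices to find $c$ with $G_N'\leq\langle\hat g_i,h_c\rangle$ for all $i$. We record two properties.
\begin{enumerate}
\item[(A)] For $j\geq1$, the element $\hat g_i$ is rigid at the root $u_{ij}$ and sends it to the root $u'_{ij}$, with some label $\lambda_{ij}$.
\item[(B)] The element $\hat g_i$ sends the $M$ vertices $u_{i0}v$ with $|v|=s$ bijectively to a set $I_i$ of $M$ consecutive roots. It conjugates $G_N[u_{i0}]$ onto the subgroup $1_a\otimes G_M\otimes1_b$ placed on these roots.
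\end{enumerate}

\noindent\emph{Step 2: the choice of $c$.}
Fix $D\geq s$ such that every $\hat g_i$ is rigid at all vertices of depth $D$. For each root $k$ we choose a word $v_k$ of length $D$ and an element $c_k\in G_1$ such that
\begin{equation}\label{eq:small}
x^{c_k}\in G_1[v_k].
\end{equation}

First let $k=u_{ij}$ and $l=u'_{ij}$ with $j\geq1$, and write $\lambda=\lambda_{ij}$. Take any $v_l$. By Lemmas~\ref{lem:seed}(ii) and~\ref{lem:conj}, some $c_l$ conjugates both $x$ and $t_j$ into $G_1[v_l]$. Put
\[
c_k=t_jc_l\lambda^{-1},\qquad v_k=v_l\lambda^{-1}.
\]
Then \eqref{eq:small} holds for $l$, and it holds for $k$ by \eqref{eq:rigid}.

For each remaining root $k$ and any word $v_k$, Lemma~\ref{lem:conj} provides a $c_k$ satisfying \eqref{eq:small}. We fix these words arbitrarily, except for the $m$ roots $u_{i0}$. For those, we choose them independently and uniformly at random.

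Let $\mu_i(k)$ be the root of the tree containing the vertex $(kv_k)\hat g_i$, and let $J_i=\mu_i(\Z/N)$. By (B), the only root $k$ with $\mu_i(k)\in I_i$ is $u_{i0}$. Moreover, $\mu_i(u_{i0})$ is uniformly distributed in $I_i$ and independent of $J_i\setminus I_i$. Let $\varrho$ be a primitive $N$-th root of unity. Once $J_i\setminus I_i$ is given, the sum $\sum_{l\in J_i}\varrho^l$ vanishes for at most one value of $\mu_i(u_{i0})$. So it vanishes with probability at most $1/M<1/m$, and we can choose the words so that all $m$ sums are nonzero. If $J_i+a=J_i$, then the sum is fixed by multiplication by $\varrho^a$, which forces $a=0$. Hence every $J_i$ is aperiodic.

\medskip\noindent\emph{Step 3: conjugating $X_c$.}
Fix $i$. By \eqref{eq:small}, $X_c$ is a product of elements of $G_N[kv_k]\setminus K_N$, one for each root $k$. By \eqref{eq:rigid}, the conjugate of the $k$-th factor by $\hat g_i$ lies in $G_N[\mu_i(k)]$. Therefore
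\[
X_c^{\hat g_i}=y_1\otimes\dots\otimes y_N,
\]
where $y_l$ collects the factors with $\mu_i(k)=l$. These factors act nontrivially on disjoint cones. So $y_l\notin K_1$ for $l\in J_i$, and $y_l=1$ for $l\notin J_i$. If $l=u'_{ij}$ with $j\geq1$, then the only such factor is the one with $k=u_{ij}$, and (A) gives
\[
y_l=x^{c_k\lambda_{ij}}=x^{t_jc_l}.
\]
Thus the $y_l$ satisfy conditions (a) and (b) of Lemma~\ref{lem:criterion}.

\medskip\noindent\emph{Step 4: conjugating the full twist.}
Since $F\supseteq F_0$, we can write $g_i=Fw_iF_i^{-1}$. By \eqref{eq:twist} and Lemma~\ref{lem:twist},
\[
(\Delta_N^2)^{\hat g_i}=F^{-1}z_{F_i}F=(\zeta_1\otimes\dots\otimes\zeta_N)\pi,\qquad \zeta_l\in K_1,\quad\pi\in\PB_N .
\]
If $\zeta_l\neq1$, then the $l$-th leaf of $F$ is interior to $F_i$. Some leaf of $F_i$ lies below it, and this is the image under $g_i$ of a leaf $k$ of $F$. Then $\mu_i(k)=l$, so $l\in J_i$. Also, $l$ is none of the $u'_{ij}$, since these are leaves of $F_i$. Hence the elements $y_l\zeta_l$ still satisfy (a) and (b).

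By \eqref{eq:power}, the group $L=\langle\hat g_i,h_c\rangle$ contains $X_c\Delta_N^2$ and its conjugate $(y_1\zeta_1\otimes\dots\otimes y_N\zeta_N)\pi$. Lemma~\ref{lem:criterion} shows that $G_N[l]'\leq L$ for every root $l$.

\medskip\noindent\emph{Step 5: conclusion.}
Conjugating $G_N[u_{i0}]'$ by $\hat g_i$ and using (B), we see that $L$ contains one subgroup of the form $1_a\otimes G_M'\otimes1_b$. The subgroups of this form are normalized by all products $b_1\otimes\dots\otimes b_N$ of elements of $G_1$. Hence, for $b\geq1$, the element $h_c$ conjugates $1_a\otimes G_M'\otimes1_b$ onto $1_{a+1}\otimes G_M'\otimes1_{b-1}$. So $L$ contains all of them. As $M\geq2$, Lemma~\ref{lem:frag}(iii) gives $G_N'\leq L$. \qed

\subsection{Proof of Theorem \ref{thm:general}(ii)}

The number $N$ above depends on the $g_i$, because Step~4 needs $F\supseteq F_0$. A twist allows us to omit that step.

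Let $\kappa$ be a twist and put $\theta_l=(\Delta_l^2;\kappa,\dots,\kappa)$, which is central in $W_l(H)$. By the cabling identity, expanding a strand of $\theta_l$ gives $\theta_{l+n-1}$. Hence $\theta_pf=f\theta_{p'}$ for all $f\in\G(p,p')$. In particular, $\kappa=\theta_1$ is central in $G_1$ and $\theta_N$ is central in $G_N$. Equation \eqref{eq:power} becomes $h_c^N=X_c\theta_N$.

Apply Lemma~\ref{lem:seed} with $\chi(x)=\fa-\chi(\kappa)-(r-1)\tau$, and define $M$ and $N_0$ as before. Fix $N>N_0$ with $N\equiv r\pmod{2(n-1)}$, and fix $f_0\in\G(r,N)$. Put
\[
h_0=f_0\,(x\kappa\otimes1_{N-1})\,\delta\, f_0^{-1}.
\]
This element satisfies $\chi(h_0)=\fa$, and it was chosen using only $m$ and $\fa$.

Given $g_1,\dots,g_m$, construct $F$ as in Step~1, and let $N_1>N_0$ be its number of leaves. Choose $\beta\in\B_{N_1}$ that brings the special leaves to the first $N_0$ positions, and that moves the $M$ leaves below each $u'_{i0}$ as a band of parallel strands. Choose $f'\in\G(N_1-N_0,N-N_0)$ and put
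\[
f=F\beta\,(1_{N_0}\otimes f')\in\G(r,N),\qquad\hat g_i=f^{-1}g_if .
\]
The element $f$ sends the special vertices to the first $N_0$ roots, with trivial labels. With this identification, (A) and (B) hold by \eqref{eq:nat} and \eqref{eq:rigid}.

Steps 2 and 3 use only (A) and (B), so we can repeat them. The group $L=\langle\hat g_i,h_c,\theta_N\rangle$ contains $X_c$ and $X_c^{\hat g_i}$. So Lemma~\ref{lem:criterion} applies, and Step~5 gives $G_N'\leq L$. Since $\theta_N$ is central and $G_N'$ is perfect,
\[
G_N'\leq L'=\langle\hat g_i,h_c\rangle'.
\]
Thus $h=fh_cf^{-1}$ satisfies $G_r'\leq\langle g_i,h\rangle$ for all $i$, and $h=h_0^\gamma$ with $\gamma=f_0cf^{-1}$.

Finally, the last root is not special. We may therefore multiply $c_N$ on the right by any element of $G_1[v_N]$ without affecting the argument. As $\chi(G_1[v_N])=\A$, we can arrange that $\chi(\gamma)=0$, that is, $\gamma\in G_r'$. \qed

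\subsection{The unbraided groups}

Let $\Gamma$ be a self-similar group of automorphisms of $\T_1$. The group $V_{n,r}(\Gamma)$ consists of the homeomorphisms of the space of ends of $\T_r$ that have the form $uv\mapsto u'(v\gamma)$, with $\gamma\in\Gamma$, on each cone of a finite partition into cones \citep{Nek}.

\begin{proof}[Proof of Corollary~\ref{cor:V}]
Let $H=\Phi\times\langle\kappa\rangle$, where $\Phi$ is the free group on a finite generating set of $\Gamma$ and $\kappa$ has infinite order. For each free generator, let $\phi$ take as value any element of $W_n(\Phi)$ that lifts its wreath recursion in $\Gamma^n\rtimes S_n$. Put $\phi(\kappa)=(\Delta_n^2;\kappa,\dots,\kappa)$. This element is central in $W_n(H)$, so $\phi$ is a recursion and $\kappa$ is a twist.

By induction on the level, $\Phi$ acts on $\T_1$ through $\Gamma$, and $\kappa$ acts trivially. Hence $G_r/K_r=V_{n,r}(\Gamma)$. Nontrivial elements of $V_{n,r}(\Gamma)'$ lift to $G_r'\setminus K_r$. Applying Theorem~\ref{thm:general}(ii) with $\fa=0$ and passing to the quotient, we get $u(V_{n,r}(\Gamma)')\geq m$ for every $m$. Thompson's group $V=V'$ is the case $n=2$, $r=1$, $\Gamma=1$.
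\end{proof}

We do not know whether the hypothesis in Theorem~\ref{thm:mates}(ii) can be removed. The first case to consider is the following.

\begin{question*}
Is there a conjugacy class of $BV_2$ that contains a generating mate for every element outside the pure braid kernel?
\end{question*}

\end{document}
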